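\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,cite,hyperref}

\begin{document}

\begin{center}
{\Large\bf The Exact Phase Structure}

\bigskip
{\large\bf of}

\bigskip
{\Large\bf Dyonic Taub--NUT and Taub--Bolt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
\noindent We determine analytically the $(p,T)$ phase diagram of the dyonic Taub--NUT/Bolt system in four dimensional locally anti--de Sitter spacetime, for every real value of the boundary potential $v$. A bolt can carry a quantised magnetic flux that the boundary data do not fix, and we include all of these sectors. The previously known transition line, for which we find a closed form, survives only above a triple point. Below it lie infinitely many more triple points, and at low temperature the potential shifts the transition in the opposite direction. The Taub--Bolt region contains van der Waals critical points if and only if $|v|\geq v_c\simeq 4.11$, and their number is $\sqrt{2/3}\,|v|^{2/3}+O(1)$. For the half--integer fluxes of gauged supergravity, two known branches of supersymmetric bolts turn out to be a coexisting liquid and gas.
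\end{abstract}

\newpage
\baselineskip=16pt

\section{Motivation}

When several Euclidean geometries fill in the same boundary, semi--classical gravity prefers the one of least action, and a change of preference is a phase transition. The Hawking--Page transition~\cite{HP} is the prototype. If the thermal circle is Hopf fibred over the spatial sphere, the boundary is a squashed $S^3$, and the contest is between Taub--NUT--AdS and Taub--Bolt--AdS~\cite{CEJM,HHP}. In the extended thermodynamics, where the cosmological constant supplies a pressure $p=-\Lambda/8\pi G$~\cite{KRT}, such contests can be drawn in the $(p,T)$ plane and compared with those of ordinary matter. Charged black holes, for example, have a liquid/gas line that ends at a critical point~\cite{CEJM2,KM}.

Johnson~\cite{J} drew this diagram for the NUT/Bolt system. In the neutral case he found a single first order line, $T\propto p^{1/2}$. He then turned on a boundary gauge potential $v$, which makes the solutions dyonic, and followed the line numerically. He concluded that real $v$ raises the transition temperature and widens the region in which the favoured Taub--NUT solution has negative specific heat. He also asked whether the charge produces a critical point, as it does for black holes, and found no branch of solutions that could support one.

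The Euclidean comparison has since been extended to higher dimensions~\cite{Lee}, to nonlinear electrodynamics~\cite{FLM}, and to conformal gravity, where the transition can be reentrant~\cite{Corral}. Critical points have been found for \emph{Lorentzian} dyons with nut charge, one in ref.~\cite{BGK} and up to two in refs.~\cite{AE,AE2}. That is a different ensemble: Misner strings are present, the nut charge is independent of the temperature, and the magnetic charge is a continuous parameter.

Here we return to the smooth Euclidean solutions of Einstein--Maxwell theory, with the boundary conditions of ref.~\cite{J}. That work followed refs.~\cite{MS,Awad,DK} in requiring the gauge potential to vanish on the bolt. For a compact gauge group this is stronger than smoothness requires, since the bolt may carry a quantised magnetic flux. Such solutions are known, and the supersymmetric ones were analysed by Martelli, Passias and Sparks~\cite{MPS} and by Toldo and Willett~\cite{TW}.\footnote{See also ref.~\cite{FQ} for the topology of gauge fields on these spaces. The point that fillings of different topology with the same boundary metric and gauge field should be summed over is made in ref.~\cite{MPS}. What is new here is the solution of the resulting minimisation problem away from supersymmetry.} For a black hole the flux can be measured at infinity and is held fixed. For a bolt it cannot, because $S^3$ has no two--cycles. All values of the flux therefore compete in one ensemble.

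We solve this competition exactly. Let $e$ be the unit of charge, and take $v>0$. The line of ref.~\cite{J} is the true phase boundary only above a temperature $T_0$, which is within six percent of $ev/\pi$. Below $T_0$ the boundary is an infinite chain of arcs joined at triple points. For $T\leq 0.7\,ev/\pi$ the potential favours Taub--Bolt instead of Taub--NUT. For $v\geq 6/5$ there is a reentrant isobar, and for $v\geq3$ the region of negative specific heat closes at low temperature. Finally, critical points do exist. They appear at a sharp threshold in $v$, and their number grows without bound, with no higher order couplings in the action.\footnote{For many critical points produced by adding couplings, see ref.~\cite{TWM}.}

As in ref.~\cite{J}, we work at leading semi--classical order and compare the smooth real solutions that share the $SU(2)\times U(1)$ symmetry of the boundary. ``Dominant'' always means dominant among these. We make no claim about less symmetric fillings, or about the condensation of charged matter.

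Section~2 lists the solutions, and section~3 reduces their thermodynamics to a single function. Section~4 solves the sector without flux. The full phase diagram is derived in section~5, and its critical points in section~6. Section~7 treats half--integer flux.

\section{Dyonic Taub--NUT--AdS and Taub--Bolt--AdS with Flux}

The Euclidean action is
\begin{equation}
I=-\frac{1}{16\pi G}\int\! d^4x\sqrt{g}\left(R+\frac{6}{\ell^2}-{\cal F}_{\mu\nu}{\cal F}^{\mu\nu}\right)\ ,\qquad {\cal F}=dA\ ,
\end{equation}
together with the Gibbons--Hawking term and the counterterms of ref.~\cite{EJM}. The pressure is $p=3/(8\pi G\ell^2)$. We take $eA$ to be a $U(1)$ connection, so $e$ enters only through flux quantisation. Appendix~A of ref.~\cite{MPS} shows that the general $SU(2)\times U(1)$ invariant solution with our asymptotics is locally
\begin{equation}
ds^2=F\sigma^2+\frac{dr^2}{F}+(r^2-n^2)(d\theta^2+\sin^2\!\theta\, d\phi^2)\ ,\qquad A=h\,\sigma\ ,\qquad \sigma=d\tau+2n\cos\theta\, d\phi\ ,
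\end{equation}
where $F=P(r)/(r^2-n^2)$ and
\begin{equation}
P=r^2+n^2+4n^2v^2-q^2-2mr+\frac{r^4-6n^2r^2-3n^4}{\ell^2}\ ,\qquad h=\frac{qr+v(r^2+n^2)}{r^2-n^2}\ .
\end{equation}
The boundary is an $S^3$ when $\tau$ has period $1/T=8\pi n$, and the gauge field there is the globally defined form $v\sigma$. The boundary data are thus $(p,T,v)$, while $m$ and $q$ are fixed by smoothness. We will need the identity
\begin{equation}
\label{eq:identity}
rP'-P=\frac{3(r^2-n^2)^2}{\ell^2}+(r^2-n^2)-(4n^2v^2-q^2)\ ,
\end{equation}
and the dimensionless variables
\begin{equation}
\label{eq:tDelta}
t\equiv\frac{n^2}{\ell^2}=\frac{Gp}{24\pi T^2}\ ,\qquad \Delta\equiv\frac{1}{4ne}=\frac{2\pi T}{e}\ .
\end{equation}
Moving in from infinity, the space can close smoothly in two ways.

\bigskip\noindent
$\bullet$ The whole $S^3$ shrinks at $r=n$. This needs $P(n)=P'(n)=0$ and finite $h$, so $q=-2nv$ and $m=n(1-4t)$. This is dyonic Taub--NUT. It exists for all boundary data, and has $h=v(r-n)/(r+n)$.

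\bigskip\noindent
$\bullet$ Only the circle shrinks, at $r_b=nx$ with $x>1$. Write $w\equiv h(r_b)$. In the patch around $\theta=0$ the polar angle in the plane normal to the bolt is $\chi=(\tau+2n\phi)/4n$, and $A$ differs from a smooth form by $4nw\,d\chi$. A gauge transformation removes this term precisely when $4new$ is an integer, and the other patch gives the same condition:
\begin{equation}
w=k\Delta\ ,\qquad k\in\mathbb{Z}\ .
\end{equation}
Up to orientation, $k$ is the flux $(e/2\pi)\int{\cal F}$ through the bolt. The bolts of ref.~\cite{J} have $k=0$.

\bigskip
For the bolts it is convenient to define $a\equiv v-w$ and $b\equiv v+w$. Solving $h(r_b)=w$ gives
\begin{equation}
\label{eq:q}
q=-n\left(ax+\frac bx\right)\ ,\qquad 4n^2v^2-q^2=n^2(x^2-1)\left(\frac{b^2}{x^2}-a^2\right)\ .
\end{equation}
The condition $P(r_b)=0$ fixes $m$. There is no conical singularity if $F'(r_b)=1/2n$, which by equation~(\ref{eq:identity}) reads
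\begin{equation}
\label{eq:regular}
3t(x^2-1)+1-\frac x2+a^2-\frac{b^2}{x^2}=0\ .
\end{equation}
Every root $x>1$ gives a complete smooth solution. Indeed, $rP'-P$ is positive at $r_b$ and increases with $r$, so $P/r$ increases from zero and $F$ has no further zero.

\section{Thermodynamic Variables}

In ref.~\cite{EJM} the renormalised gravitational action of the neutral solutions was found to be
\begin{equation}
\label{eq:Igrav}
I_{\rm grav}=\frac{4\pi n}{G\ell^2}\left(\ell^2m+3n^2r_+-r_+^3\right)\ ,
\end{equation}
where $r_+$ is $n$ or $r_b$. The same formula holds here. The Maxwell stress tensor is traceless, so $R$ is unchanged, and so is the volume element. The charges alter $F$ only at order $r^{-2}$, which changes the surface terms by $O(1/r)$. For a bolt, equations~(\ref{eq:q}) and~(\ref{eq:regular}) turn $P(r_b)=0$ into
\begin{equation}
\label{eq:m}
\frac mn=x-\frac{x^2-1}{4}+2t(x^3-3x)\ .
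\end{equation}

For the Maxwell term we use the coordinate $y=\log[(r-n)/(r+n)]$, in which $\partial_y^2h=h$. The derivative $\partial_yh$ equals $\frac12(ax+b/x)$ at infinity and $\frac12(ax-b/x)$ at the bolt. Therefore
\begin{equation}
I_{\rm Max}=\frac{8\pi n^2}{G}\int\! dy\left[(\partial_yh)^2+h^2\right]=\frac{8\pi n^2}{G}\Big[h\,\partial_yh\Big]_{r_b}^{\infty}=\frac{4\pi n^2}{G}\left(a^2x+\frac{b^2}{x}\right)\ .
\end{equation}
For the nut $h=v\exp y$, and the integral is $v^2$. Writing $I=(4\pi n^2/G)f$, we obtain $f_n=1-2t+2v^2$ for Taub--NUT, and for the bolts\footnote{At $w=0$ this agrees with equation~(56) of ref.~\cite{DK}: the two expressions for $f$ differ by $(x^2-1)/2x$ times the left side of equation~(\ref{eq:regular}). The dyonic bolt action printed in ref.~\cite{J} is twice as large. The neutral flat space value $I=5\pi n^2/G$ confirms the normalisation used here. Section~7 contains a check at $w\neq0$.}
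\begin{equation}
\label{eq:f}
f(x,w)=t(x^3-3x)+x-\frac{x^2-1}{4}+(v-w)^2x+\frac{(v+w)^2}{x}\ .
\end{equation}

The advantage of this form is that the smoothness condition~(\ref{eq:regular}) is exactly $\partial_xf=0$. So $f$ is a Landau function, in the spirit of York's off--shell action for black holes~\cite{York}, and its stationary points are the bolts. It tends to infinity at large $x$ or large $|w|$, while $f(1,w)=f_n+2w^2\geq f_n$. Its minimum over $x\geq1$ and $k$ is therefore attained either at a bolt or at the point $(1,0)$, which represents the nut. The Gibbs free energy of the dominant solution is
\begin{equation}
\label{eq:Gibbs}
{\cal G}=TI=\frac{n}{2G}\ \min_{x\geq1,\ k\in\mathbb{Z}}f(x,k\Delta)\ .
\end{equation}
By stationarity, the thermodynamic volume is $V=\partial{\cal G}/\partial p=\frac{4\pi}{3}n^3(x^3-3x)$. This is the neutral formula of ref.~\cite{J2}, now valid for every $v$ and $k$. It increases with $x$, so at fixed $T$ a jump in $x$ is a first order transition.

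To compare a bolt with the nut we write
\begin{equation}
\label{eq:R}
f-f_n=(x-1)^2(x+2)\,\big[t-{\cal R}(x,w)\big]\ ,\qquad
{\cal R}\equiv\frac{\frac14(x-1)(x-3)+2v^2-a^2x-b^2/x}{(x-1)^2(x+2)}\ .
\end{equation}
At fixed $w$, ${\cal R}\to-\infty$ as $x\to1$, and ${\cal R}\simeq1/4x$ at large $x$. It therefore has a positive maximum at some $x>1$. Define
\begin{equation}
\label{eq:tstar}
\hat t(w)\equiv\max_{x>1}{\cal R}(x,w)\ ,\qquad t^*(T)\equiv\max_{k}\hat t(k\Delta)\ ,\qquad p^*(T)\equiv\frac{24\pi T^2}{G}\,t^*(T)\ .
\end{equation}
Then each isotherm has exactly one NUT/Bolt transition. It is first order, with Taub--NUT dominant for $p>p^*(T)$ and a bolt dominant for $p<p^*(T)$.

Finally, the nut has entropy $(4\pi n^2/G)(1+2v^2-6t)$ and specific heat $C_p=(8\pi n^2/G)(12t-1-2v^2)$ at fixed $v$. Both are positive in the region that ref.~\cite{J} calls the ``positive wedge'':
\begin{equation}
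\label{eq:wedge}
\frac{1+2v^2}{12}<t<\frac{1+2v^2}{6}\ .
\end{equation}

\section{Phase Structure without Flux}

We begin with $k=0$. Only $v^2$ appears in this sector, so in this section it may have either sign. The transition is at $t=t_0\equiv\hat t(0)$, the maximum of
\begin{equation}
\label{eq:R0}
{\cal R}(x,0)=\frac{x-3}{4(x-1)(x+2)}-\frac{v^2}{x(x+2)}\ .
\end{equation}
The first term has derivative $(1+6x-x^2)/[4(x-1)^2(x+2)^2]$. Setting the full derivative to zero and substituting back, we find
\begin{equation}
\label{eq:line0}
v^2=\frac{x^2(x^2-6x-1)}{8(x+1)(x-1)^2}\ ,\qquad t_0=\frac{x^2-2x+3}{8(x+1)(x-1)^2}\ ,\qquad T=\left(\frac{Gp}{24\pi t_0}\right)^{\frac12}\ .
\end{equation}
The first equation has exactly one root $x_0>1$ for each real $v^2$. This is because its right side runs from $-\infty$ to $+\infty$, with
\begin{equation}
8\frac{dv^2}{dx}=1-\frac{3}{2(x+1)^2}+\frac{13}{2(x-1)^2}+\frac{6}{(x-1)^3}>0\ .
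\end{equation}
Equation~(\ref{eq:line0}) is thus the exact form of the line studied numerically in ref.~\cite{J}. At $v=0$ it gives $x_0=3+\sqrt{10}$ and the neutral value $t_{\rm neut}=(\sqrt5-\sqrt2)^2/36$.

By equation~(\ref{eq:R0}), $t_0$ decreases strictly with $v^2$, so in this sector real $v$ does raise the transition temperature. We will also need the bound
\begin{equation}
\label{eq:t0bound}
v^2t_0<\frac1{64}\ ,
\end{equation}
which becomes sharp at large $v$. It follows from $x<x+1$ and $(x^2-6x-1)(x^2-2x+3)<(x-1)^4$. (With $z=(x-1)^2$, the product on the left is $(z-4x-2)(z+2)$.)

For imaginary $v$, the line enters the positive wedge when $12t_0=1+2v^2$. This happens once, where $x^4-2x^3-11x^2+8x-14=0$, which is at $x\simeq4.30$ and $v^2\simeq-0.33$. It was reported in ref.~\cite{J} that for large imaginary $v$ the bolts dominate as soon as they exist. This does not happen with the action~(\ref{eq:f}). At the largest $t$ for which equation~(\ref{eq:regular}) has a root we have $\partial_xf\geq0$ for all $x\geq1$, with $\partial_xf(1,0)=1/2$. The bolt that appears there has $f>f_n$.

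\section{Phase Structure with Flux}

From now on $v$ is real. By the symmetry $(v,w)\to(-v,-w)$ we may take $v>0$. (At $v=0$ flux only raises the action, and the neutral diagram is unchanged.) Completing the square in equation~(\ref{eq:f}) gives
\begin{equation}
\label{eq:square}
f(x,w)=\psi(x)+\left(x+\frac1x\right)\big(w-\bar w(x)\big)^2\ ,\qquad \bar w(x)\equiv v\,\frac{x^2-1}{x^2+1}\ ,
\end{equation}
where
\begin{equation}
\psi(x)\equiv t(x^3-3x)+x-\frac{x^2-1}{4}+\frac{4v^2x}{x^2+1}\ .
\end{equation}
The preferred value $\bar w$ increases from $0$ to $v$ as $x$ grows. A dominant bolt has for its flux an integer nearest to $\bar w(x)/\Delta$. In particular $k\geq0$, and only finitely many $k$ matter at each temperature.

Everything that follows rests on the shape of $\psi$. We have $\psi(1)=f_n$ and
\begin{equation}
\psi'=(x^2-1)\,[3t-g(x)]\ ,\qquad g\equiv\frac{x-2}{2(x^2-1)}+\frac{4v^2}{(x^2+1)^2}\ .
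\end{equation}
The sign of $g'$ is that of $H-32v^2$, where
\begin{equation}
H\equiv\frac{(4x-x^2-1)(x^2+1)^3}{x(x^2-1)^2}\ .
\end{equation}
Now $H\to+\infty$ as $x\to1$, and $H\leq0$ for $x\geq2+\sqrt3$. In between we have $0<4x-x^2-1\leq3$, so
\begin{equation}
\frac{H'}{H}=-\frac{x^2-1}{x(4x-x^2-1)}+\frac{2x(x^2-5)}{x^4-1}\leq-\frac{x^2(x^4-7x^2+29)+1}{3x(x^4-1)}<0\ .
\end{equation}
Hence $g$ rises from $-\infty$ to a single maximum and then falls to zero. Starting from the value $f_n$, the function $\psi$ therefore either rises throughout, or rises, falls and rises again.

Fix $t>0$ and a level $c\leq f_n$, and consider the sets of values of $w$ that can reach this level:
\begin{equation}
J\equiv\{w:\ f(x,w)<c\ \text{for some}\ x>1\}\ ,\qquad K\equiv\{w:\ f(x,w)\leq c\ \text{for some}\ x>1\}\ .
\end{equation}
The set of $x>1$ with $\psi\leq c$ is empty, a point, or a compact interval with $\psi<c$ in its interior. In the last case equation~(\ref{eq:square}) shows that the region $f<c$ in the half plane $x>1$ is open and connected, and that the region $f\leq c$ is its compact closure. Projecting on to the $w$ axis, we conclude:
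\begin{quote}
$(\star)$\quad Either $J$ is a bounded open interval and $K$ is its closure, or $J$ is empty and $K$ has at most one point.
\end{quote}

Take first $c=f_n$. By equation~(\ref{eq:R}), $J$ and $K$ are then the sets where $\hat t>t$ and $\hat t\geq t$. Property~$(\star)$ says that $\hat t(w)$ is continuous, takes each value at most twice, and exceeds any given level only on an interval. So it increases strictly up to a unique maximum $t_\infty$, at some $w_\infty$, and decreases strictly afterwards. By equation~(\ref{eq:square}),
\begin{equation}
\label{eq:Rinf}
t_\infty=\max_{x>1}\left[\frac{x-3}{4(x-1)(x+2)}+\frac{2v^2}{(x^2+1)(x+2)}\right]\ .
\end{equation}
The $v^2$ term has the opposite sign to that in equation~(\ref{eq:R0}). Carrying out the maximisation gives
\begin{equation}
\label{eq:lineinf}
v^2=\frac{(1+6x-x^2)(x^2+1)^2}{8(x-1)^2(x+1)(3x+1)}\ ,\qquad t_\infty=\frac{(x-1)^3+2}{2(x-1)^2(x+1)(3x+1)}\ ,\qquad w_\infty=\bar w(x)>0\ .
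\end{equation}
There is no ambiguity in the choice of root. At any root $x>1$ of the first equation, the second gives a positive $t$ for which $\psi(x)=f_n$ and $\psi'(x)=0$. Such a point can only be the local minimum of $\psi$, so it is the maximiser in equation~(\ref{eq:Rinf}). At large $v$ we find $t_\infty\simeq v^2/3$, in contrast with $t_0\simeq1/64v^2$.

We can now describe the whole NUT/Bolt boundary. It touches the parabola $t=t_\infty$ at each of the temperatures $T=ew_\infty/2\pi k$, $k=1,2,\ldots$, where the bolt has flux $k$. For $w_\infty/(k+1)\leq\Delta\leq w_\infty/k$, the only candidates for $t^*$ are $\hat t(k\Delta)$, which increases with $\Delta$, and $\hat t((k+1)\Delta)$, which decreases. They cross exactly once. This gives one triple point for each $k\geq1$, at which Taub--NUT coexists with the bolts of flux $k$ and $k+1$. These points accumulate at the origin, and $t^*\to t_\infty$ as $T\to0$.

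For $\Delta>w_\infty$ the candidates are $\hat t(\Delta)$ and $t_0$. To compare them we use
\begin{equation}
f(x,w)-f(x,0)=\left(x+\frac1x\right)w\,\big(w-2\bar w(x)\big)\ .
\end{equation}
This shows that $\hat t(2v)<t_0\leq\hat t(2\bar w(x_0))$. Also $\bar w(x_0)>\bar w(3+\sqrt{10})=3v/\sqrt{10}$. So there is one last triple point, at a temperature $T_0$ satisfying
\begin{equation}
\label{eq:T0}
\frac{3}{\sqrt{10}}\,\frac{ev}{\pi}<T_0<\frac{ev}{\pi}\ .
\end{equation}
For $T\geq T_0$ the boundary is the line~(\ref{eq:line0}). For every $T<T_0$ we have $t^*\geq\hat t(\Delta)>t_0$, and that line lies strictly inside the Taub--Bolt region. The ensemble of ref.~\cite{J} is recovered as $e\to0$. For any $e>0$ there are three qualitative changes.

\bigskip\noindent
$\bullet$ \emph{The shift of the transition is reversed.} At $x=3+\sqrt{10}$ we have $x+1/x=2\sqrt{10}$, and ${\cal R}>t_{\rm neut}$ whenever $(w-3v/\sqrt{10})^2<(\sqrt{10}-1)v^2/10$. This covers the range $0.49v\leq w\leq1.4v$. The ratio of its endpoints exceeds two, so it contains a multiple of every $\Delta\leq1.4v$. Hence $t^*>t_{\rm neut}$ for all $T\leq0.7\,ev/\pi$: the Taub--Bolt region is larger there than in the neutral case.

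\bigskip\noindent
$\bullet$ \emph{The region of negative specific heat can close.} The first term in equation~(\ref{eq:Rinf}) is at most $t_{\rm neut}<1/6$ and the second is less than $v^2/3$, so $t_\infty<(1+2v^2)/6$. Choosing $x=6/5$ gives $t_\infty\geq\frac{125}{488}v^2-\frac{45}{64}$, which exceeds $(1+2v^2)/12$ for $v\geq3$. For such $v$ and low enough $T$, the transition lies inside the wedge~(\ref{eq:wedge}), and Taub--NUT has $C_p>0$ wherever it dominates. Without flux this requires imaginary $v$.

\bigskip\noindent
$\bullet$ \emph{The transition can be reentrant.} Let $p_e\equiv3e^2/8\pi G$, so that $p=16\Delta^2t\,p_e$. At $\Delta=v$ we have $t^*\geq{\cal R}(3,v)=v^2/30$, and so $p^*\geq\frac{8}{15}v^4p_e$. This exceeds $p_e$ if $v\geq6/5$. At $\Delta=2v$, equations~(\ref{eq:T0}) and~(\ref{eq:t0bound}) give $p^*=64v^2t_0\,p_e<p_e$. Moreover $p^*\to0$ at low $T$ and $p^*\to\infty$ at high $T$. For $v\geq6/5$, heating along the isobar $p=p_e$ therefore takes the system through at least the sequence NUT, Bolt, NUT, Bolt.

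\bigskip
It remains to look inside the Taub--Bolt region. Fix $T$, and let $(x_1,k_1)$ and $(x_2,k_2)$ be dominant at $t_1<t_2<t^*$. Since $f$ is linear in $t$, adding the two inequalities that express dominance gives $x_1^3-3x_1\geq x_2^3-3x_2$. If $x_1=x_2$, the same bolt would be a minimum at both values of $t$, which equation~(\ref{eq:regular}) forbids. So $x_1>x_2$, and because $\bar w$ is increasing, $k_1\geq k_2$. The flux can only grow as the pressure falls.

It grows one unit at a time. At a pressure where the flux changes, the values on both sides are dominant, by continuity. Apply $(\star)$ with $c$ equal to the minimum in equation~(\ref{eq:Gibbs}). No multiple of $\Delta$ lies in $J$, so the two dominant values of $w$ are its endpoints, and they are adjacent multiples. The volume jumps at such a step. Otherwise the two bolts would have the same $x$, and
\begin{equation}
f(x,w_2)-f(x,w_1)=\left(x+\frac1x\right)(w_2-w_1)\big(w_1+w_2-2\bar w(x)\big)
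\end{equation}
would have a double zero there, contradicting $\bar w'>0$.

As $p\to0$ the minimum of $f$ tends to $-\infty$, so $x\to\infty$ and $\bar w\to v$. The flux therefore climbs through every integer from its value at $p^*$ up to the integer nearest $v/\Delta$ (with ties rounded down). That final value changes at
\begin{equation}
\frac{ev}{T}=(2k+1)\pi\ .
\end{equation}
A real Euclidean potential is an imaginary chemical potential, and these are the familiar positions of Roberge--Weiss transitions~\cite{RW,AKR}.

\section{Critical Points}

The only transitions left to find are those between two bolts of the same flux. For any constant $c$,
\begin{equation}
\label{eq:quartic}
x(f-c)=tx^4-\tfrac14x^3+(1+a^2-3t)x^2+(\tfrac14-c)x+b^2\ .
\end{equation}
Two minima $x_1,x_2$ have the same action $c$ precisely when this equals $t(x-x_1)^2(x-x_2)^2$. Dominant bolts have $b>0$, and matching coefficients gives the liquid/gas line in closed form:
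\begin{equation}
\label{eq:coexist}
x_1+x_2=\frac1{8t}\ ,\qquad x_1x_2=\frac{b}{\sqrt t}\ ,\qquad 1+a^2=3t+\frac{1}{64t}+2b\sqrt t\ .
\end{equation}

By a critical point we mean a point of the $(p,T)$ plane at which a dominant bolt has $\partial_x^2f=0$, so that its compressibility diverges. At a minimum this forces $\partial_x^3f=0$ too, and the quartic must be $t(x-\xi)^4$ for some $\xi>1$. Matching coefficients again,
\begin{equation}
\label{eq:crit}
t_c=\frac1{16\xi}\ ,\qquad f_c=\frac{1+\xi^2}{4}\ ,\qquad b=\frac{\xi^2}{4\sqrt\xi}\ ,\qquad a=\pm\frac{s}{4\sqrt\xi}\ ,\qquad s\equiv\sqrt{6\xi^2-16\xi+3}\ .
\end{equation}
Reality of $s$ requires $\xi\geq(8+\sqrt{46})/6>\sqrt6$. There are two families, with
\begin{equation}
\label{eq:vw}
v=v_\pm(\xi)\equiv\frac{\xi^2\pm s}{8\sqrt\xi}\ ,\qquad w=w_c\equiv\frac{\xi^2\mp s}{8\sqrt\xi}\ .
\end{equation}
Since $s<\sqrt6\,\xi<\xi^2$, we have $w_c>0$. So there is no critical point at $k=0$, in agreement with ref.~\cite{J}. On the other hand, each solution of $v_\pm(\xi)=v$ gives a candidate in every sector $k\geq1$, located at
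\begin{equation}
\label{eq:critloc}
T=\frac{e\,w_c}{2\pi k}\ ,\qquad p=\frac{3\pi T^2}{2G\xi}\ .
\end{equation}
A candidate minimises the action in its own sector. It appears in the phase diagram if it is beaten neither by the nut nor by a bolt of another flux. We take these conditions in turn.

The comparison with the nut gives
\begin{equation}
E_\pm(\xi)\equiv\frac{32}{\xi}(f_n-f_c)=\xi^2-8\xi+6+\frac8\xi-\frac1{\xi^2}\pm2s\ ,
\end{equation}
and we need $E_\pm\geq0$. Note that $s'=(6+46/s^2)^{1/2}$, so $s$ is increasing and concave.

\bigskip\noindent
$\bullet$ For the upper sign, $E_+'>2\xi-8-8/\xi^2+2\sqrt6>0$, and $E_+(3)=-4/9$. So $E_+$ has a single zero $\xi_+>3$. The function $v_+$ is increasing, since $a$ and $b$ are.

\bigskip\noindent
$\bullet$ For the lower sign, $E_-<0$ up to $\xi=6$ because $\xi^2-8\xi+6\leq-6$ there. It is also negative for $6\leq\xi\leq7$, where $s>11$. For $\xi\geq7$ we have $s'<5/2$, and so $E_-'>1-8/49>0$. Thus $E_-$ has a single zero $\xi_-$, and substitution shows that $11.7<\xi_-<11.8$. The function $v_-=(b-|a|)/2$ is increasing for $\xi\geq7$, where $b'=3\sqrt\xi/8$ and $|a|'<3/16$.

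\bigskip\noindent
Each family therefore supplies exactly one acceptable $\xi$ if $v\geq v_\pm(\xi_\pm)$, and none otherwise.

For the comparison with other fluxes we apply $(\star)$ at $t=t_c$ and $c=f_c$. The value $w_c$ lies in $K$ but not in $J$. Equation~(\ref{eq:square}), evaluated at $x=\xi$, shows that $J$ contains every $w$ strictly between $w_c$ and $w_c+2\delta$, where
\begin{equation}
\label{eq:delta}
\delta\equiv\bar w(\xi)-w_c=\frac{a\xi^2-b}{\xi^2+1}=\frac{\xi^2(\pm s-1)}{4\sqrt\xi\,(\xi^2+1)}\ .
\end{equation}
Since $\xi>3$ implies $s>3$, the sign of $\delta$ is that of the family. So $J$ is $(w_c,w_c+L)$ for the upper sign and $(w_c-L,w_c)$ for the lower, with a length $L\geq2|\delta|$ that depends only on $v$ and the sign. The allowed values $w_c+j\Delta$, $j\in\mathbb{Z}$, all avoid $J$ if and only if $\Delta\geq L$. As $\Delta=w_c/k$, the candidate~(\ref{eq:critloc}) is dominant if and only if $k\leq w_c/L$. The number of critical points is exactly
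\begin{equation}
\label{eq:count}
N(v)=\sum_{\pm}\left\lfloor\frac{w_c}{L}\right\rfloor\ ,
\end{equation}
where the sum is over the families with $v\geq v_\pm(\xi_\pm)$.

We can locate the point at which $N$ first becomes non--zero. In the lower family, $f_c\leq f_n$ implies $4v^2>(\xi^2-3)/2>\xi$. With equation~(\ref{eq:t0bound}) this gives $t_c>t_0$, so $f(x,0)>f_n$ for all $x>1$, and $0\notin K$. Hence $L<w_c$, and the candidate with $k=1$ is dominant as soon as $v$ reaches
\begin{equation}
\label{eq:vc}
v_c\equiv v_-(\xi_-)\simeq4.11\ .
\end{equation}
The upper family cannot contribute earlier. We have $v_c<v_-(11.8)<4.14<v_+(9)$, so only $3<\xi<9$ is in question. The inequality $s>1+\xi^2/5$ holds at $\xi=3$ and $\xi=9$, and by concavity it holds in between. It implies $s(5\xi^2+1)>\xi^2(\xi^2+5)$, which is the statement $2\delta>w_c$. So $L>w_c$ in this range. We conclude that \emph{critical points exist if and only if $v\geq v_c$.}

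To count them at large $v$ we need an upper bound on $L$. At $t=t_c$, with $a$ and $b$ as in equation~(\ref{eq:crit}),
\begin{equation}
x\big[f(x,w_c+\eta)-f_c\big]=b^2\left(1-\frac x\xi\right)^4+\eta(\eta-2a)x^2+\eta(\eta+2b)\ .
\end{equation}
For the upper sign this is positive at $\eta=2a$, so $L\leq2a$. For the lower sign put $\eta=-\lambda$, with $\lambda=2|a|+8b/\xi^2$, and write $u=x/\xi$. The right side becomes
\begin{equation}
b^2(1-u)^4+2\lambda b\,(4u^2-1)+\lambda^2\ .
\end{equation}
This is positive for $u\geq1/2$. It is also positive for $u<1/2$ provided $b\geq32\lambda$, which holds at large $\xi$ because $b/\lambda$ grows like $\xi$. So $L\leq\lambda$ there. Together with $L\geq2|\delta|$, this gives $L=2|a|(1+O(1/\xi))$ in both families. Hence $w_c/L=\xi/(4\sqrt6)+O(1)$. Equation~(\ref{eq:vw}) gives $\xi=4v^{2/3}+O(1)$, and adding the two families we arrive at
\begin{equation}
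N(v)=\sqrt{\frac23}\;v^{\frac23}+O(1)\ .
\end{equation}

These points are of van der Waals type. At each of them $\partial_x^4f=24t_c/\xi>0$. For $k\neq0$ the pair $(t,w)$ is a good set of local coordinates on the $(p,T)$ plane, and
\begin{equation}
\label{eq:jac}
\det\frac{\partial(\partial_xf,\,\partial_x^2f)}{\partial(t,\,w)}=3\sqrt\xi\left(\pm s+2-\frac1{\xi^2}\right)\neq0\ ,
\end{equation}
since $s>3$. So $f$ is locally a quartic Landau function whose linear and quadratic coefficients are independently controlled by $p$ and $T$. The line~(\ref{eq:coexist}) ends at the point, and the exponents take the mean field values $(0,\frac12,1,3)$.\footnote{If $f_c=f_n$ or $k=w_c/L$, the critical point also lies on one of the first order lines of section~5, and is a critical end point. Otherwise its sector dominates in a whole neighbourhood.} Along the direction in which $\partial_xf(\xi)$ stays zero, the derivative of $\partial_x^2f$ with respect to $w$ has the sign of the determinant~(\ref{eq:jac}). The first order line therefore extends towards lower temperature for the upper family, as in an ordinary fluid, and towards higher temperature for the lower family. Both orientations also occur in the Lorentzian ensemble of refs.~\cite{AE,AE2}.

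\section{Phase Structure with Half--Integer Flux}

Taub--Bolt is not a spin manifold. If the theory contains fermions of charge $e$, then $eA$ must be a spin$^c$ connection and $k\in\mathbb{Z}+\frac12$~\cite{MPS}. The sector without flux is then absent altogether. The function $f$ and property~$(\star)$ are unaffected, so equations~(\ref{eq:Gibbs}) and~(\ref{eq:tstar}) apply with the shifted values of $k$, provided that $f_n$ is included separately in the minimum. Each family now contributes one critical point for each half--integer in $(0,w_c/L]$. The threshold in $v$ changes, but the large $v$ count does not.

The high temperature behaviour is different. Since $f(x,-w)>f(x,w)$ for $w>0$ and $x>1$, we have $t^*=\hat t(\Delta/2)$ once $\Delta>2w_\infty$. At large $w$, ${\cal R}$ is negative for $x\leq w^2$. For $x=w^2u$ with $u\geq1$, the product $w^2{\cal R}$ tends uniformly to $(u-4)/4u^2$, whose maximum is $1/64$. Therefore
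\begin{equation}
p^*(T)\to p_e=\frac{3e^2}{8\pi G}\qquad\text{as}\quad T\to\infty\ .
\end{equation}
At any pressure above $p_e$, Taub--NUT is the high temperature phase.

The marginal isobar $p=p_e$ is $e=1/\ell$, which is the charge of the gravitino in minimal gauged supergravity. There $\Delta=1/(4\sqrt t)$, and in our variables the $\frac14$--BPS conditions of ref.~\cite{MPS} are $v=(1-4t)\Delta$ and $m=-2nq/\ell$. For this value of $v$ we find $f_n=1/8t$, and the quartic~(\ref{eq:quartic}) is a perfect square in two sectors:
\begin{equation}
\label{eq:BPS}
x\left(f-\frac{k+1}{16t}\right)=\frac{\left(8tx^2-x+2k+2-8t\right)^2}{64t}\ ,\qquad k=\tfrac12,\ \tfrac32\ .
\end{equation}
The bolts at its zeros have actions $3\pi\ell^2/8G$ and $5\pi\ell^2/8G$, while the nut has $\pi\ell^2/2G$. These are the known supersymmetric values~\cite{MPS,TW}, which checks both equation~(\ref{eq:f}) and our normalisation of the flux.

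For $k=\frac12$ there are two zeros with $x>1$ when $0<t<(3-2\sqrt2)/16$. Both are supersymmetric, since equations~(\ref{eq:q}) and~(\ref{eq:m}) give
\begin{equation}
m+\frac{2nq}{\ell}=\frac{n(x^2-1)}{4x}\left(8tx^2-x+3-8t\right)\ .
\end{equation}
Equation~(\ref{eq:BPS}) shows that they minimise $f$ in their sector. That sector beats all the others, because $0<\bar w<v<\Delta$, and it also beats the nut. So this pair dominates over all of our solutions, supersymmetric or not.\footnote{This is a statement about the four dimensional theory. Whether a given bolt lifts to M--theory depends on the internal manifold~\cite{MPS,TW}.} The supersymmetric locus in the $(T,v)$ plane is thus an instance of the liquid/gas line~(\ref{eq:coexist}). The place where its two branches merge, at $t=(3-2\sqrt2)/16$ and $x=3+2\sqrt2$, is a supersymmetric van der Waals critical point.

\begin{thebibliography}{99}
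\small
\bibitem{HP} S.~W.~Hawking and D.~N.~Page, ``Thermodynamics of black holes in anti--de Sitter space,'' Commun.\ Math.\ Phys.\ {\bf 87} (1983) 577.
\bibitem{CEJM} A.~Chamblin, R.~Emparan, C.~V.~Johnson and R.~C.~Myers, ``Large $N$ phases, gravitational instantons and the nuts and bolts of AdS holography,'' hep-th/9808177.
\bibitem{HHP} S.~W.~Hawking, C.~J.~Hunter and D.~N.~Page, ``Nut charge, anti--de Sitter space and entropy,'' hep-th/9809035.
\bibitem{KRT} D.~Kastor, S.~Ray and J.~Traschen, ``Enthalpy and the mechanics of AdS black holes,'' arXiv:0904.2765.
\bibitem{CEJM2} A.~Chamblin, R.~Emparan, C.~V.~Johnson and R.~C.~Myers, ``Charged AdS black holes and catastrophic holography,'' hep-th/9902170.
\bibitem{KM} D.~Kubiz\v n\'ak and R.~B.~Mann, ``$P$--$V$ criticality of charged AdS black holes,'' arXiv:1205.0559.
\bibitem{J} C.~V.~Johnson, ``The extended thermodynamic phase structure of Taub--NUT and Taub--Bolt,'' arXiv:1406.4533.
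\bibitem{Lee} C.~O.~Lee, ``The extended thermodynamic properties of Taub--NUT/Bolt--AdS spaces,'' arXiv:1408.2073.
\bibitem{FLM} D.~Flores-Alfonso, R.~Linares and M.~Maceda, ``Nonlinear extensions of gravitating dyons: from NUT wormholes to Taub--Bolt instantons,'' arXiv:2012.03416.
\bibitem{Corral} C.~Corral, F.~Diaz, B.~Diez, E.~Papantonopoulos and P.~Sundell, ``Partially massless condensates and reentrant NUT/Bolt phase transitions in conformal gravity,'' arXiv:2611.05787.
\bibitem{BGK} A.~Ballon Bordo, F.~Gray and D.~Kubiz\v n\'ak, ``Thermodynamics and phase transitions of NUTty dyons,'' arXiv:1904.00030.
\bibitem{AE} A.~Awad and E.~Elkhateeb, ``Dyonic Taub--NUT--AdS: unconstraint thermodynamics and phase structure,'' arXiv:2304.06705.
\bibitem{AE2} M.~Tharwat, A.~AlBarqawy, A.~Awad and E.~Elkhateeb, ``Dyonic Taub--NUT--AdS spaces: phase structures of all horizon geometries,'' arXiv:2312.15811.
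\bibitem{MS} R.~B.~Mann and C.~Stelea, ``New Taub--NUT--Reissner--Nordstr\"om spaces in higher dimensions,'' hep-th/0508186.
\bibitem{Awad} A.~M.~Awad, ``Higher dimensional Taub--NUTs and Taub--Bolts in Einstein--Maxwell gravity,'' hep-th/0508235.
\bibitem{DK} M.~H.~Dehghani and A.~Khodam-Mohammadi, ``Thermodynamics of Taub--NUT/bolt black holes in Einstein--Maxwell gravity,'' hep-th/0604171.
\bibitem{MPS} D.~Martelli, A.~Passias and J.~Sparks, ``The supersymmetric NUTs and bolts of holography,'' arXiv:1212.4618.
\bibitem{TW} C.~Toldo and B.~Willett, ``Partition functions on 3d circle bundles and their gravity duals,'' arXiv:1712.08861.
\bibitem{FQ} D.~Flores-Alfonso and H.~Quevedo, ``Topological characterization of higher dimensional charged Taub--NUT instantons,'' Int.\ J.\ Geom.\ Meth.\ Mod.\ Phys.\ {\bf 16} (2019) 1950154.
\bibitem{TWM} M.~Tavakoli, J.~Wu and R.~B.~Mann, ``Multi--critical points in black hole phase transitions,'' arXiv:2207.03505.
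\bibitem{EJM} R.~Emparan, C.~V.~Johnson and R.~C.~Myers, ``Surface terms as counterterms in the AdS/CFT correspondence,'' hep-th/9903238.
\bibitem{York} J.~W.~York, ``Black hole thermodynamics and the Euclidean Einstein action,'' Phys.\ Rev.\ D {\bf 33} (1986) 2092.
\bibitem{J2} C.~V.~Johnson, ``Thermodynamic volumes for AdS--Taub--NUT and AdS--Taub--Bolt,'' arXiv:1405.5941.
\bibitem{RW} A.~Roberge and N.~Weiss, ``Gauge theories with imaginary chemical potential and the phases of QCD,'' Nucl.\ Phys.\ B {\bf 275} (1986) 734.
\bibitem{AKR} G.~Aarts, S.~P.~Kumar and J.~Rafferty, ``Holographic Roberge--Weiss transitions,'' arXiv:1005.2947.
\end{thebibliography}

\end{document}
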